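\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ord}{\operatorname{ord}}
\setlist[enumerate]{leftmargin=*,topsep=4pt,itemsep=4pt}

\begin{document}
\begin{center}
{\LARGE A counting proof of Fuglede's conjecture on $\Z_{p^aq^b}$\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5em}

\begin{abstract}
Song and Wang, and independently Fan and Kiss, have shown that spectral
sets tile in cyclic groups of order $p^aq^b$. We give a short direct
proof. For a spectral pair $(A,B)$, the number of points of $A$ in a
subgroup, multiplied by the number of points of $B$ in its annihilator,
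is at most $|A|$. When both sets contain $0$, two linear relations
between these counts force equality along a maximal chain of subgroups.
A tiling complement can be read off from the chain. The only algebraic
input is the irreducibility of the cyclotomic polynomials over $\Q$.
\end{abstract}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext[0]{2020 \textit{Mathematics Subject Classification.}\enspace
Primary 43A46. Secondary 05B45.\par
\textit{Key words and phrases.}\enspace
Fuglede's conjecture, spectral pairs, tilings of cyclic groups,
subgroup counts, lattice paths.}
\endgroup

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A bounded set $\Omega\subseteq\mathbb R^d$ of positive measure is
\emph{spectral} when some family of exponentials
$e^{2\pi i\lambda\cdot x}$ is an orthogonal basis of $L^2(\Omega)$.
It is a \emph{tile} when some family of its translates partitions
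$\mathbb R^d$ up to null sets. Fuglede's conjecture~\cite{Fuglede}
asserts that these two properties are equivalent. It is true for convex
bodies~\cite{LevMatolcsi}. After Tao's counterexample~\cite{Tao}, both
implications were disproved for $d\ge3$~\cite{FMM,KM}, and a recent
preprint does the same for $d=2$~\cite{ZhangPlane}. By the reductions
of Dutkay and Lai~\cite{DutkayLai} and the rationality theorem of Fu
and Song~\cite{FuSong}, the remaining case $d=1$ amounts to the same
question in all finite cyclic groups.

Let $\Z_N$ be the integers modulo $N$, and let $\zeta_N=e^{2\pi i/N}$.
Two subsets $A,B\subseteq\Z_N$ of the same size $n\ge1$ form a
\emph{spectral pair} when $n^{-1/2}(\zeta_N^{xy})_{x\in A,\,y\in B}$ is
a unitary matrix. Then $A$ is called \emph{spectral} and $B$ is a
\emph{spectrum} of $A$. The set $A$ \emph{tiles} $\Z_N$ with
\emph{complement} $T$, written $A\oplus T=\Z_N$, when addition is a
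bijection $A\times T\to\Z_N$.

\subsection*{Spectra of tiles}

When $N$ has at most two prime factors, every tile of $\Z_N$ satisfies
the conditions (T1) and (T2) of Coven and Meyerowitz~\cite{CM}, and
{\L}aba~\cite{Laba} constructed a spectrum from these conditions.
For arbitrary $N$, see the preprint~\cite{Prajapati}.

\subsection*{Tilings by spectral sets}

The converse was proved for prime powers by {\L}aba~\cite{Laba}, for
$N=p^aq$ by Malikiosis and Kolountzakis~\cite{MK}, and for $N=p^aq^2$
by Kiss, Malikiosis, Somlai, and Vizer~\cite{KMSV}.
Malikiosis~\cite{Malikiosis} reached further ranges of exponents through
a detailed study of a minimal counterexample. Tan and
Zhang~\cite{TanZhang} treat square-free orders.

Two recent preprints settle all orders $p^aq^b$. Song and
Wang~\cite{SongWang} start from Malikiosis's minimal counterexample and
exclude it by a divisibility theory for weighted character projections.
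Fan and Kiss~\cite{FanKiss} prove more generally that every set with a
positive-definite weak tiling complement is a tile. They also take a
minimal counterexample. Their argument uses the Coven--Meyerowitz
theorems, a lower bound for mask polynomials due to Kiss, {\L}aba,
Marshall, and Somlai, divisibility estimates for residue counts, and the
deletion of a digit.

We give a new proof of the theorem of Song and Wang which uses none of
these results.

\begin{theorem}\label{thm:main}
Let $N=p^aq^b$, where $p\ne q$ are primes and $a,b\ge1$. If $(A,B)$ is
a spectral pair in $\Z_N$, then $A$ tiles $\Z_N$.
\end{theorem}

The complement we obtain is explicit and depends only on $B$. The proof
uses the differences of $B$ as well as those of $A$, so it does not
recover the stronger theorem of Fan and Kiss on weak tilings.

\subsection*{Subgroup counts and the plan of the proof}

Translate the sets so that $0\in A\cap B$. Let $A_{i,j}$ be the part of
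$A$ in the subgroup of order $p^iq^j$, and let $B_{i,j}$ be the part of
$B$ in the subgroup of index $p^iq^j$. Section~\ref{sec:counts} derives
linear relations between the sizes of these sets, together with the bound
\[
|A_{i,j}|\,|B_{i,j}|\le|A|.
\]
Equality holds at $(a,b)$. Section~\ref{sec:descent} shows that equality
at any point other than $(0,0)$ passes to one of its lower neighbours,
with $|B_{i,j}|$ either unchanged or multiplied by the corresponding
prime. This descent is the main new step. It produces a lattice path
between $(0,0)$ and $(a,b)$ for each choice of origin in $A$. In
Section~\ref{sec:paths} we show that $B_{i,j}$ changes at the same
levels on all these paths. The remaining levels give the complement.

Several ingredients are standard. The bound above is Lindsey's lemma on
constant submatrices of Hadamard matrices; compare~\cite{OW} for complex
matrices. The two-prime observation that opens the proof of
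Lemma~\ref{lem:mobius} underlies Sands's theorem~\cite{Sands} and appears
in~\cite[Section~5]{Malikiosis}. The linear relations are averaged forms
of the cube rule of~\cite{KMSV}, and the complement is the standard one
of~\cite{CM}. Lemma~\ref{lem:levels} plays the role of the
common-complement lemma \cite[Lemma~3.1]{FanKiss}, whose proof also ends
with an appeal to unique factorization. All the facts we need are proved
below.

\section{Fourier notation and subgroup counts}\label{sec:counts}

\subsection{Differences and vanishing sums}

Throughout, $N=p^aq^b$ and $(A,B)$ is a spectral pair in $\Z_N$ with
$|A|=|B|=n$. For $D\subseteq\Z_N$ put
$\widehat D(z)=\sum_{x\in D}\zeta_N^{xz}$. Unitarity says that
\begin{equation}\label{eq:orth}
\widehat B(x-x')=0\quad(x,x'\in A,\ x\ne x'),\qquad
\widehat A(y-y')=0\quad(y,y'\in B,\ y\ne y').
\end{equation}
These conditions are symmetric in $A$ and $B$, and they are preserved
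when either set is translated. We therefore assume that
\[
0\in A\cap B.
\]
For $d\mid N$, let $H_d=(N/d)\Z_N$ be the subgroup of order $d$. We
write $\ord(z)$ for the additive order of $z$ and $\mu$ for the
M\"obius function.

\begin{lemma}\label{lem:mobius}
Let $d>1$ divide $N$, and suppose that $A\cap H_d\ne A\cap H_{d/\ell}$
for every prime $\ell\mid d$. Then
\[
\sum_{e\mid d}\mu(d/e)\,e\,|B\cap e\Z_N|=0.
\]
\end{lemma}

\begin{proof}
We first find an element of order $d$ in $A-A$. If $d$ is a power of a
prime $\ell$, any point of $A$ in $H_d\setminus H_{d/\ell}$ will do,
since $0\in A$. Otherwise choose $x,x'\in A\cap H_d$ with
$x\notin H_{d/p}$ and $x'\notin H_{d/q}$. If neither has order $d$, then
$x\in H_{d/q}$ and $x'\in H_{d/p}$. In that case $x-x'$ lies in neither
of these subgroups, so it has order $d$.

By \eqref{eq:orth}, the integer polynomial $\sum_{y\in B}X^y$ vanishes
at one primitive $d$th root of unity. The cyclotomic polynomial $\Phi_d$
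is irreducible, so it vanishes at all of them. Thus $\widehat B(z)=0$
whenever $\ord(z)=d$. For $e\mid d$, summing a geometric series gives
\[
\sum_{z\in H_e}\widehat B(z)
=\sum_{y\in B}\sum_{t=0}^{e-1}\zeta_e^{ty}=e\,|B\cap e\Z_N|.
\]
By M\"obius inversion, the sum in the statement equals
$\sum_{\ord(z)=d}\widehat B(z)=0$.
\end{proof}

\subsection{Linear relations between the counts}

For $0\le i\le a$ and $0\le j\le b$, define
\[
A_{i,j}=A\cap H_{p^iq^j},\qquad B_{i,j}=B\cap p^iq^j\Z_N.
\]
All these sets contain $0$. The sets $A_{i,j}$ increase with each index,
from $A_{0,0}=\{0\}$ to $A_{a,b}=A$. The sets $B_{i,j}$ decrease, from
$B_{0,0}=B$ to $B_{a,b}=\{0\}$. We assume no inequality between $p$ and
$q$. Every statement therefore has a \emph{mirror image}, obtained by
exchanging the two primes and the two subscripts.

For $i\ge1$, the set $B_{i-1,j}\setminus B_{i,j}$ consists of the points
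of $B$ that are divisible by $p^{i-1}q^j$ and not by $p^i$. Hence
\begin{equation}\label{eq:mono}
B_{i-1,j}\ne B_{i,j}\quad\Longrightarrow\quad
B_{i-1,k}\ne B_{i,k}\quad(0\le k\le j).
\end{equation}
Also for $i\ge1$, put
\[
f_{i,j}=p\,|A_{i-1,j}|-|A_{i,j}|,\qquad
g_{i,j}=p\,|B_{i,j}|-|B_{i-1,j}|.
\]
Since $A_{i-1,j}=A_{i,j}\cap H_{p^{i-1}q^b}$ and
$B_{i,j}=B_{i-1,j}\cap p^i\Z_N$, for $i,j\ge1$ we have
\begin{align}
A_{i,j-1}=A_{i,j}&\quad\Longrightarrow\quad f_{i,j-1}=f_{i,j},
\label{eq:samef}\\
B_{i-1,j-1}=B_{i-1,j}&\quad\Longrightarrow\quad g_{i,j-1}=g_{i,j}.
\label{eq:sameg}
\end{align}

\begin{lemma}\label{lem:relations}
Let $1\le i\le a$ and $1\le j\le b$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $A_{i,j}$ differs from both $A_{i-1,j}$ and $A_{i,j-1}$, then
$g_{i,j-1}=q\,g_{i,j}$.
\item If $B_{i-1,j-1}$ differs from both $B_{i,j-1}$ and $B_{i-1,j}$,
then $f_{i,j}=q\,f_{i,j-1}$.
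\item If $A_{i,0}\ne A_{i-1,0}$, then $g_{i,0}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $d=p^iq^j$ in Lemma~\ref{lem:mobius} and divide by
$d/(pq)$. This gives
\[
0=pq\,|B_{i,j}|-q\,|B_{i-1,j}|-p\,|B_{i,j-1}|+|B_{i-1,j-1}|
=q\,g_{i,j}-g_{i,j-1}.
\]
For (b), apply the same lemma to the pair $(B,A)$ with
$d=N/(p^{i-1}q^{j-1})$, which is a multiple of $pq$. Its hypothesis
holds because $B$ meets $H_d$, $H_{d/p}$, $H_{d/q}$ in $B_{i-1,j-1}$,
$B_{i,j-1}$, $B_{i-1,j}$, respectively. Since $e\Z_N=H_{N/e}$, we obtain
\[
0=pq\,|A_{i-1,j-1}|-q\,|A_{i,j-1}|-p\,|A_{i-1,j}|+|A_{i,j}|
=q\,f_{i,j-1}-f_{i,j}.
\]
Part (c) is Lemma~\ref{lem:mobius} for $(A,B)$ with $d=p^i$.
\end{proof}

\subsection{The product bound}

Call the point $(i,j)$ \emph{tight} if $|A_{i,j}|\,|B_{i,j}|=n$.
For example, $(a,b)$ is tight.

\begin{lemma}\label{lem:bound}
We have $|A_{i,j}|\,|B_{i,j}|\le n$ for all $i,j$. If $(i,j)$ is tight,
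$i\ge1$, and $B_{i-1,j}\ne B_{i,j}$, then $f_{i,j}=0$.
\end{lemma}

\begin{proof}
Put $C=A_{i,j}$. For $y\in B_{i,j}$ we have $\widehat C(y)=|C|$.
Together with \eqref{eq:orth}, this gives
\[
|B_{i,j}|\,|C|^2\le\sum_{y\in B}|\widehat C(y)|^2
=\sum_{x,x'\in C}\widehat B(x-x')=n\,|C|,
\]
which proves the bound. At a tight point, it also shows that
$\widehat C$ vanishes on $B\setminus B_{i,j}$.

Under the hypotheses of the second assertion, choose
$y\in B_{i-1,j}\setminus B_{i,j}$. On $H_{p^iq^j}$, the character
$x\mapsto\zeta_N^{xy}$ has order $p$ and kernel $H_{p^{i-1}q^j}$. Let
$c_r$ be the number of points of $C$ at which it equals $\zeta_p^r$.
Then $\sum_{r=0}^{p-1}c_r\zeta_p^r=\widehat C(y)=0$. The minimal
polynomial of $\zeta_p$ is $1+X+\dots+X^{p-1}$, so the $c_r$ are all
equal. Thus $|A_{i,j}|=p\,c_0=p\,|A_{i-1,j}|$.
\end{proof}

\section{Descent through tight points}\label{sec:descent}

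\subsection{Choosing a direction}

The two conditions in the next lemma are mirror images of each other.

\begin{lemma}\label{lem:direction}
Let $1\le i\le a$ and $1\le j\le b$. At least one of the following holds:
\begin{align}
A_{i,k-1}=A_{i,k}\ &\Longrightarrow\ B_{i-1,k-1}=B_{i-1,k}
&&\text{for all }1\le k\le j,\label{eq:direction}\\
A_{h-1,j}=A_{h,j}\ &\Longrightarrow\ B_{h-1,j-1}=B_{h,j-1}
&&\text{for all }1\le h\le i.\label{eq:mirror}
\end{align}
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:direction} fails at $k$ and \eqref{eq:mirror}
fails at $h$. By \eqref{eq:mono} and its mirror image, $B_{h-1,k-1}$
differs from both $B_{h,k-1}$ and $B_{h-1,k}$. Hence
$f_{h,k}=q\,f_{h,k-1}$ by Lemma~\ref{lem:relations}(b). On the other hand,
\[
A_{h,k}=A_{h,j}\cap A_{i,k}=A_{h-1,j}\cap A_{i,k-1}=A_{h-1,k-1}.
\]
The intermediate sets $A_{h-1,k}$ and $A_{h,k-1}$ then equal $A_{h,k}$
too. Thus $f_{h,k}=f_{h,k-1}=(p-1)|A_{h,k}|>0$, a contradiction.
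\end{proof}

\subsection{Passing to a tight neighbour}

\begin{theorem}\label{thm:descent}
If $(i,j)\ne(0,0)$ is tight, then at least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $i\ge1$, the point $(i-1,j)$ is tight, and
$|B_{i-1,j}|/|B_{i,j}|\in\{1,p\}$.
\item $j\ge1$, the point $(i,j-1)$ is tight, and
$|B_{i,j-1}|/|B_{i,j}|\in\{1,q\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $i\ge1$, each of the conditions $A_{i-1,j}=A_{i,j}$ and
$|B_{i-1,j}|\ge p\,|B_{i,j}|$ implies (i). Indeed, the ratio
$|A_{i,j}|/|A_{i-1,j}|$ is $1$ in the first case, and it is $p$ in the
second by Lemma~\ref{lem:bound}. In both cases
$|A_{i-1,j}|\,|B_{i-1,j}|\ge n$. The product bound forces equality, and
so $|B_{i-1,j}|/|B_{i,j}|$ is the same ratio. Likewise, for $j\ge1$
each of the two mirror conditions implies (ii).

If $j=0$, one of the two conditions holds by
Lemma~\ref{lem:relations}(c). The case $i=0$ is its mirror image. It
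remains to derive a contradiction when $i,j\ge1$ and
\begin{equation}\label{eq:stuck}
\begin{aligned}
A_{i-1,j}&\ne A_{i,j},&\qquad |B_{i-1,j}|&<p\,|B_{i,j}|,\\
A_{i,j-1}&\ne A_{i,j},&\qquad |B_{i,j-1}|&<q\,|B_{i,j}|.
\end{aligned}
\end{equation}
These assumptions are symmetric in the two primes. By
Lemma~\ref{lem:direction}, we may name the primes so that
\eqref{eq:direction} holds.

Lemma~\ref{lem:relations}(a), the inclusion
$B_{i,j-1}\subseteq B_{i-1,j-1}$, and \eqref{eq:stuck} give
\[
q\,g_{i,j}=g_{i,j-1}\le(p-1)|B_{i,j-1}|<q(p-1)|B_{i,j}|.
\]
Thus $g_{i,j}<(p-1)|B_{i,j}|$, which means that
\begin{equation}\label{eq:active}
B_{i-1,j}\ne B_{i,j}.
\end{equation}

We now show by downward induction on $k$ that
\begin{equation}\label{eq:state}
f_{i,k}=0\quad\text{and}\quad g_{i,k}>0\qquad(0\le k\le j).
\end{equation}
For $k=j$, the equality follows from \eqref{eq:active} and
Lemma~\ref{lem:bound}, and the inequality is part of \eqref{eq:stuck}.
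Suppose that both hold at some $k\ge1$.

\smallskip
\noindent\textit{Case 1. $A_{i,k-1}=A_{i,k}$.}
Then $B_{i-1,k-1}=B_{i-1,k}$ by \eqref{eq:direction}. By
\eqref{eq:samef} and \eqref{eq:sameg}, we have $f_{i,k-1}=f_{i,k}=0$
and $g_{i,k-1}=g_{i,k}>0$.

\smallskip
\noindent\textit{Case 2. $A_{i,k-1}\ne A_{i,k}$.}
Since $f_{i,k}=0$, we also have $A_{i-1,k}\ne A_{i,k}$.
Lemma~\ref{lem:relations}(a) gives
\[
g_{i,k-1}=q\,g_{i,k}>g_{i,k}>0.
\]
Hence $B_{i-1,k-1}\ne B_{i-1,k}$ by \eqref{eq:sameg}. Moreover,
$B_{i-1,k-1}\ne B_{i,k-1}$ by \eqref{eq:active} and \eqref{eq:mono}.
Lemma~\ref{lem:relations}(b) now gives $f_{i,k-1}=f_{i,k}/q=0$.

\smallskip
This proves \eqref{eq:state}. At $k=0$, the equality $f_{i,0}=0$ gives
$A_{i,0}\ne A_{i-1,0}$. Then $g_{i,0}=0$ by
Lemma~\ref{lem:relations}(c), contrary to \eqref{eq:state}.
\end{proof}

\section{Lattice paths and the tiling complement}\label{sec:paths}

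\subsection{The levels of a path}

A \emph{path} goes from $(0,0)$ to $(a,b)$ by $p$-steps
$(i-1,j)\to(i,j)$ and $q$-steps $(i,j-1)\to(i,j)$. The \emph{level} of
such a step is $i$ for a $p$-step and $j$ for a $q$-step. Call the path
\emph{admissible} if each $\ell$-step $u\to v$ on it, for
$\ell\in\{p,q\}$, satisfies $|B_u|/|B_v|\in\{1,\ell\}$. This condition
involves only $B$.

For an admissible path $\gamma$, let $I(\gamma)\subseteq\{1,\dots,a\}$
be the set of levels of its $p$-steps $u\to v$ with $B_u\ne B_v$.
Define $J(\gamma)\subseteq\{1,\dots,b\}$ in the same way from its
$q$-steps. Multiplying the ratios along $\gamma$ gives
\begin{equation}\label{eq:size}
n=|B_{0,0}|/|B_{a,b}|=p^{|I(\gamma)|}q^{|J(\gamma)|}.
\end{equation}

\begin{lemma}\label{lem:levels}
The sets $I(\gamma)$ and $J(\gamma)$ are the same for all admissible
paths $\gamma$.
\end{lemma}

\begin{proof}
Cut two admissible paths $\gamma,\gamma'$ at their common points. It
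suffices to compare their pieces between two consecutive common points
$u$ and $v$. These pieces have $p$-steps at the same levels, and
likewise $q$-steps. Let $I_0,J_0$ and $I_0',J_0'$ be their contributions
to $I(\gamma),J(\gamma)$ and $I(\gamma'),J(\gamma')$. Then
\[
p^{|I_0|}q^{|J_0|}=|B_u|/|B_v|=p^{|I_0'|}q^{|J_0'|},
\]
so $|I_0|=|I_0'|$ and $|J_0|=|J_0'|$ by unique factorization.

After $t$ steps both paths lie on the line $i+j=t$. The difference of
their first coordinates changes by at most one at each step, so it does
not change sign between $u$ and $v$. We may assume that the first
coordinate of $\gamma$ is at least that of $\gamma'$ on these pieces.
If the pieces take their $p$-steps of level $i$ at second coordinates
$j$ and $j'$, respectively, then $j\le j'$. Thus $I_0'\subseteq I_0$ by
\eqref{eq:mono}. The mirror argument gives $J_0\subseteq J_0'$. Since
the cardinalities agree, both inclusions are equalities.
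\end{proof}

\subsection{Proof of Theorem~\texorpdfstring{\ref*{thm:main}}{1}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep $B$ fixed, with $0\in B$. For each $x\in A$, the set $A^x=A-x$
contains $0$ and has spectrum $B$. Apply Theorem~\ref{thm:descent}
repeatedly to $(A^x,B)$, starting at the tight point $(a,b)$. This gives
an admissible path $\gamma_x$ whose points are all tight for $(A^x,B)$.
By Lemma~\ref{lem:levels}, the sets $I=I(\gamma_x)$ and $J=J(\gamma_x)$
do not depend on $x$.

We claim that, for distinct $x,x'\in A$,
\begin{equation}\label{eq:differences}
\ord(x'-x)=p^rq^s\quad\Longrightarrow\quad r\in I\ \text{ or }\ s\in J.
\end{equation}
The point $z=x'-x$ lies in $A^x_{a,b}$ and not in $A^x_{0,0}$, so
$z\in A^x_v\setminus A^x_u$ for some step $u\to v$ of $\gamma_x$. Both
$u$ and $v$ are tight, and hence $|B_u|>|B_v|$. If this is a $p$-step
$(i-1,j)\to(i,j)$, then $i\in I$. Also $\ord(z)$ divides $p^iq^j$ and
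does not divide $p^{i-1}q^j$, so $r=i$. A $q$-step gives $s\in J$ in the
same way. This proves \eqref{eq:differences}.

Let $T\subseteq\Z_N$ be the set of sums
\[
\sum_{\substack{1\le i\le a\\ i\notin I}}c_i\,\frac N{p^i}
+\sum_{\substack{1\le j\le b\\ j\notin J}}d_j\,\frac N{q^j},
\qquad 0\le c_i<p,\quad 0\le d_j<q.
\]
Take two different choices of digits. Let $r$ be the largest index at
which the $c_i$ differ, with $r=0$ if they all agree, and define $s$
similarly from the $d_j$. The element $cN/p^i$ has order $p^i$ when
$0<|c|<p$, and likewise for $q$. The difference of the two sums
therefore has order $p^rq^s>1$, where $r\notin I$ and $s\notin J$.

In particular the sums are distinct, so \eqref{eq:size} gives
$|T|=p^{a-|I|}q^{b-|J|}=N/n$. By \eqref{eq:differences}, we also have
$(A-A)\cap(T-T)=\{0\}$. Addition $A\times T\to\Z_N$ is thus an injective
map between sets of size $N$, and $A\oplus T=\Z_N$.
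\end{proof}

\section*{Declaration on the use of generative AI}

The proof and the text of this paper were produced by Claude, an AI
system made by Anthropic.

\end{document}
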